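\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\FC}{\mathfrak{F}C_b^\infty}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\T}{\mathbb T^2}
\newcommand{\Z}{\mathbb Z^2}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title[A short proof of strong uniqueness]
{A short proof of strong uniqueness for the Dirichlet operators of the
H{\o}egh-Krohn and Sine-Gordon models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet operators of regularized stochastic quantization
with exponential and trigonometric interactions on the two-dimensional torus.
We give a short, self-contained proof of the $L^p$-uniqueness theorem of
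Albeverio, Kawabi, Mihalache and R\"ockner in its full range of parameters.
Uniqueness follows from Mehler's formula and Gronwall's inequality, without
solving any equation that contains the interaction. The necessary bounds on
the interaction follow from one Gaussian Poincar\'e inequality. For the
Sine-Gordon model the proof covers every finite $p$.
\end{abstract}
\maketitle

\section{Introduction}

Stochastic quantization, proposed by Parisi and Wu \cite{PW}, seeks to realize
a Euclidean quantum field as the equilibrium of a Markov process. The generator
of this process is explicit on cylinder functions. The strong uniqueness
problem asks whether this information determines the semigroup.

Let $\mu_0$ be the Gaussian free field on $\T=(\mathbb R/2\pi\mathbb Z)^2$
with covariance $(1-\Delta)^{-1}$, and let $|a|<\sqrt{4\pi}$. The
\emph{H{\o}egh-Krohn model} \cite{AH} and the \emph{Sine-Gordon model}
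\cite{F} are the probability measures $\mu\propto e^{-V}\mu_0$ with
\[
V(z)=\int_{\T}{:}\exp(az){:}\,dx
\qquad\text{and}\qquad
V(z)=\int_{\T}{:}\cos(az){:}\,dx,
\]
respectively. Their regularized stochastic quantization equation reads
\[
dX_t=-\tfrac12(1-\Delta)^{1-\gamma}X_t\,dt
-\tfrac12(1-\Delta)^{-\gamma}b(X_t)\,dt+(1-\Delta)^{-\gamma/2}dB_t,
\]
where $0<\gamma\le1$, $B$ is a cylindrical Brownian motion on $L^2(\T)$, and
$b(z)$ is $a\,{:}\exp(az){:}$ or $-a\,{:}\sin(az){:}$.

For polynomial interactions in finite volume, strong uniqueness of the
regularized generator was proved by Liskevich and R\"ockner \cite{LR} and by
Da Prato and Tubaro \cite{DT}; see also \cite{E}. The quartic model with
$\gamma=0$ was treated by Da Prato and Debussche \cite{DD} on the torus and
recently by Nagoji \cite{N} on the plane. For the two models above, following
an $L^1$-result of Wu \cite{Wu}, Albeverio, Kawabi, Mihalache and R\"ockner
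\cite{AKMR} proved $L^p(\mu)$-uniqueness when
\begin{equation}\label{range}
|a|<\sqrt{4\pi\gamma},\qquad
1\le p<\frac12\Big(1+\frac{4\pi\gamma}{a^2}\Big).
\end{equation}
Their proof, the only one we know, has three parts. Moments of $b$ are
obtained by summing a Wiener chaos expansion, using Green function estimates,
convergence theorems for double Fourier series and hypercontractivity.
Integrability of the Sine-Gordon density is deduced from Coulomb gas bounds.
Uniqueness itself is then quoted from \cite[Theorem 3]{LR}. That theorem rests
on approximating the drift, solving the resulting parabolic equations, and
proving dimension-free $L^{2p}$-estimates for the gradients of the solutions.
The proofs in \cite{DD,N} also depend on gradient estimates for an interacting
dynamics.

Our purpose is to replace all three parts by short direct arguments. The main
point is the uniqueness step, for which the \emph{free} dynamics is enough.
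Suppose that $h$ annihilates the range of $1-\cL$, where $\cL$ is the
generator. We test $h$ against an approximation of $\operatorname{sgn}h$
evolved by the Ornstein--Uhlenbeck semigroup. The gradient of this test
function is small wherever its value is close to $\pm1$. This lets Gronwall's
inequality absorb the drift term, and forces $h=0$. The first two parts are
both replaced by one estimate for the change in the Wick exponential when the
frequency cut-off is doubled.

Several ingredients have well-known antecedents. Testing against a sign is the
idea of Kato's inequality \cite{Kato}. Lemma \ref{OU} is an elementary variant
of the local gradient bounds of Bakry and Ledoux \cite{BL}. The martingale
treatment of Wick exponentials is classical \cite{Kah}. It is applied to the
Wick cosine, in continuous time, in \cite{LRV}, \cite[Appendix A]{B} and
\cite[Appendix C]{GM}, and the finiteness of all moments of the Wick cosine in
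spaces of negative regularity is known; see \cite{JSW} and
\cite[Lemma C.1]{GM}. We use instead a Poincar\'e inequality of Maurey and
Pisier \cite{P}, which handles both models at once. What we believe to be new
is the proof of Proposition \ref{dense}.

Section 2 fixes the setting and states the theorem. Section 3 contains the
estimates for the Wick exponential and the free semigroup, and Section 4
proves the theorem. The appendix recalls the proof of the Maurey--Pisier
inequality. Apart from elementary analysis and probability, we use only the
Lumer--Phillips theorem and the basic properties of Dirichlet forms.

The letter $C$ denotes a finite constant whose value may vary. We write
$\|\cdot\|_q$ for the $L^q$-norm with respect to the underlying Gaussian
measure; norms with respect to $\mu$ are written out.

\section{Framework and results}

As in \cite{AKMR}, fix $0<\gamma\le1$ and $\delta>0$ with $\delta+2\gamma>2$,
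and put $H=L^2(\T)$ and $E=H^{-\delta}(\T)$. Let $\{e_k\}_{k\in\Z}$ be the real
trigonometric orthonormal basis of $H$, indexed so that
\[
(1-\Delta)e_k=\lambda_ke_k,\qquad \lambda_k=1+|k|^2,\qquad
e_k^2+e_{-k}^2=2(2\pi)^{-2}.
\]
For $z\in E$ write $z_k=\langle z,e_k\rangle$. The free field $\mu_0$ is the
measure on $E$ under which the variables $\xi_k=\lambda_k^{1/2}z_k$ are
independent standard Gaussians. For a sequence $v=(v_k)_{k\in\Z}$ we set
\[
|v|_{-\alpha}=\Big(\sum_k\lambda_k^{-\alpha}|v_k|^2\Big)^{1/2}.
\]

Let $|a|<\sqrt{4\pi}$. To treat the two models together, define a number
$\zeta$ and exponents $s(q)$, $q\ge2$, by
\[
\begin{array}{lll}
\zeta=a,&\quad s(q)=(q-1)a^2/4\pi&\quad\text{in the exponential case},\\[2pt]
\zeta=\sqrt{-1}\,a,&\quad s(q)=a^2/4\pi&\quad\text{in the trigonometric case}.
\end{array}
\]
In both cases $s(2)<1$. For a finite set $I=-I\subset\Z$ and $g\in H$, put
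\[
W_I(x)=\exp\Big(\zeta\sum_{k\in I}z_ke_k(x)-\frac{\zeta^2}2\rho_I^2\Big),
\qquad W_I(g)=\int_{\T}W_I(x)g(x)\,dx,
\]
where $\rho_I^2=(2\pi)^{-2}\sum_{k\in I}\lambda_k^{-1}$ is the variance of
$\sum_{k\in I}z_ke_k(x)$. We show in Section 3 that $W_I(g)$ has a limit $W(g)$
in $L^2(\mu_0)$ as $I$ exhausts $\Z$. This is the Wick exponential
${:}\exp(\zeta z){:}(g)$. Set
\[
V=\operatorname{Re}W(1),\qquad
b_k=\operatorname{Re}\big(\zeta W(e_k)\big),\qquad
\mu=Z^{-1}e^{-V}\mu_0,
\]
where $Z=\int e^{-V}d\mu_0$ is positive and finite by Proposition
\ref{density}. Thus $\mu=\mu^{(a)}_{\sf exp}$ and
$b_k=a\,{:}\exp(az){:}(e_k)$ in the first case, while
$\mu=\mu^{(a)}_{\sf cos}$ and $b_k=-a\,{:}\sin(az){:}(e_k)$ in the second.

Let $\FC$ consist of the real smooth functions of finitely many coordinates
$z_k$ that are bounded together with all their derivatives. Since the
coordinates generate the Borel $\sigma$-field of $E$, this space is dense in
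$L^p(\mu)$ for $1\le p<\infty$. With $\partial_k=\partial/\partial z_k$, define
on $\FC$
\begin{align*}
\cE(F,G)&=\frac12\sum_k\lambda_k^{-\gamma}\int_E\partial_kF\,\partial_kG\,d\mu,\\
\cL_0F&=\frac12\sum_k\lambda_k^{-\gamma}
\big(\partial_k^2F-\lambda_kz_k\partial_kF\big),\qquad
\cL F=\cL_0F-\frac12\sum_k\lambda_k^{-\gamma}b_k\partial_kF.
\end{align*}
These are the form and the operator of \cite{AKMR}, written in coordinates.

\begin{pr}\label{IbP}
Let $F,G\in\FC$. Then $\cL F\in L^q(\mu)$ for every $q\ge2$ with $s(q)<1$, and
\[
\cE(F,G)=-\int_EG\,\cL F\,d\mu.
\]
\end{pr}

It follows in the usual way that $(\cE,\FC)$ is closable in $L^2(\mu)$ and
that its closure $(\cE,\mathcal D(\cE))$ is a Dirichlet form; see
\cite[Chapters I and II]{MR}.

\begin{tm}\label{main}
Let $\mu=\mu^{(a)}_{\sf exp}$ or $\mu^{(a)}_{\sf cos}$, and assume
\eqref{range}. Then exactly one $C_0$-semigroup on $L^p(\mu)$ has a generator
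extending $(\cL,\FC)$. Moreover, $(\cE,\mathcal D(\cE))$ is the only Dirichlet
form that extends $(\cE,\FC)$ and has $\FC$ in the domain of its generator.

For $\mu=\mu^{(a)}_{\sf cos}$ and $|a|<\sqrt{4\pi\gamma}$, the first assertion
holds for all $1\le p<\infty$.
\end{tm}

\begin{re}
The first paragraph is the main theorem of \cite{AKMR} (for $a=0$ the bound on
$p$ is read as $\infty$). In both models the hypothesis we use is simply
\begin{equation}\label{hyp}
s(2p)<\gamma .
\end{equation}
Whenever $p=2$ is admissible, $(\cL,\FC)$ is essentially self-adjoint.
\end{re}

\section{Preliminaries}

\subsection{The Wick exponential}
From now on $N$ runs through $1,2,4,8,\dots$, and a subscript $N$ on $W$ or
$\rho$ stands for the set $I=\{|k|\le N\}$.

\begin{pr}\label{Wick}
Let $q\ge2$ and $s=s(q)<1$.

\noindent{\rm(1)} For every $g\in H$, the sequence $W_N(g)$ converges in
$L^q(\mu_0)$, and its limit satisfies
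\begin{equation}\label{rate}
\|W(g)-W_N(g)\|_q\le C\sqrt q\,N^{s-1}\|g\|_H,
\end{equation}
where $C$ depends only on $s$.

\noindent{\rm(2)} If $\alpha>s$, then $|b|_{-\alpha}\in L^q(\mu_0)$.
\end{pr}

\begin{proof}
For $y$ in the unit square centred at $k$ we have
$\lambda_k^{-1}\le(1+|y|^2)^{-1}+C(1+|y|)^{-3}$. Integration over
$|y|\le N+1$ gives $2\pi\rho_N^2\le\log N+C$. In both models, therefore,
\[
\|W_N(x)\|_q=\exp(2\pi s\rho_N^2)\le CN^s,\qquad x\in\T.
\]
By Minkowski's inequality in $L^{q/2}(\mu_0)$,
\begin{equation}\label{size}
\big\|\,\|gW_N\|_{L^2(\T)}\big\|_q\le CN^s\|g\|_H.
\end{equation}
Also, by independence of the coordinates,
\begin{equation}\label{mart}
\EE^{\mu_0}\big[W_J(g)\,\big|\,\xi_k,\ k\in I\big]=W_I(g),\qquad I\subset J.
\end{equation}

(1) For $|k|\le2N$ the derivative of $W_{2N}(g)$ with respect to $\xi_k$ is
$\zeta\lambda_k^{-1/2}\int gW_{2N}e_k\,dx$. Bessel's inequality gives
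\[
\sum_{N<|k|\le2N}\Big|\frac{\partial W_{2N}(g)}{\partial\xi_k}\Big|^2
\le a^2N^{-2}\|gW_{2N}\|_{L^2(\T)}^2.
\]
Apply the inequality $\|f-\EE f\|_q\le\pi\sqrt q\,\|\,|\nabla f|\,\|_q$ of Lemma
\ref{MP} in the variables $\xi_k$, $N<|k|\le2N$, and integrate its $q$-th power
over the remaining variables. By \eqref{mart} and \eqref{size},
\[
\|W_{2N}(g)-W_N(g)\|_q\le C\sqrt q\,N^{s-1}\|g\|_H.
\]
Summing this geometric series proves (1).

(2) The sets $S_N=\{k:N^2\le\lambda_k<4N^2\}$ partition $\Z$, and $S_N$ has at
most $16N^2$ elements. Write $W=W_N+(W-W_N)$. For the first term use Bessel's
inequality and \eqref{size}, and for the second use Minkowski's inequality and
\eqref{rate}:
\begin{align*}
\Big\|\Big(\sum_{k\in S_N}|W(e_k)|^2\Big)^{1/2}\Big\|_q
&\le\big\|\,\|W_N\|_{L^2(\T)}\big\|_q
+\Big(\sum_{k\in S_N}\|W(e_k)-W_N(e_k)\|_q^2\Big)^{1/2}\\
&\le C\sqrt q\,N^s.
\end{align*}
Since $|b_k|\le|a|\,|W(e_k)|$, we obtain
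$\|\,|b|_{-\alpha}\|_q\le C\sqrt q\sum_NN^{s-\alpha}<\infty$.
\end{proof}

The shape of the cut-off does not matter. Indeed, \eqref{mart} shows that
$W_I(g)$ is the conditional expectation of $W(g)$ given $(\xi_k)_{k\in I}$.
Hence $\|W(g)-W_I(g)\|_2\le\|W(g)-W_N(g)\|_2$ as soon as
$I\supset\{|k|\le N\}$. In particular, $W(g)$ agrees with the limit used in
\cite{AKMR}.

\begin{pr}\label{density}
Let $V_N=\operatorname{Re}W_N(1)$. Then $e^{-V_N}\to e^{-V}$ in $L^q(\mu_0)$
for every $1\le q<\infty$. Consequently $0<Z<\infty$, the measure $\mu$ is
equivalent to $\mu_0$, and
\begin{equation}\label{transfer}
L^{q}(\mu_0)\subset L^{\tilde q}(\mu),\qquad1\le\tilde q<q.
\end{equation}
\end{pr}

\begin{proof}
Since $V_N\to V$ in probability, the convergence follows once $e^{-V_N}$ is
bounded in every $L^q(\mu_0)$. In the exponential case this is clear, as
$V_N\ge0$. In the trigonometric case $V_1$ is bounded and $s$ does not depend
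on $q$. So \eqref{rate} gives $\|V_N\|_n\le C\sqrt n$ for all $N$ and all
integers $n\ge1$, and
\[
\sup_N\int_Ee^{q|V_N|}\,d\mu_0\le1+\sum_{n\ge1}\frac{(Cq\sqrt n)^n}{n!}<\infty.
\]
The other assertions follow from the a.e.\ finiteness of $V$ and H\"older's
inequality.
\end{proof}

\subsection{The Ornstein--Uhlenbeck semigroup}
Let $G\in\FC$ depend on the coordinates in a finite set $I$. Put
$\omega_k=\lambda_k^{1-\gamma}$, and let $\eta_k$, $k\in I$, be independent
standard Gaussians on an auxiliary probability space. Mehler's formula
\begin{equation}\label{Mehler}
u_t(z)=\EE\,G(X),\qquad
X_k=e^{-\omega_kt/2}z_k+\lambda_k^{-1/2}(1-e^{-\omega_kt})^{1/2}\eta_k,
\end{equation}
defines functions $u_t\in\FC$ with $u_0=G$ and $\partial_tu_t=\cL_0u_t$. Their
spatial derivatives are bounded uniformly in $t$, so that
\begin{equation}\label{dom}
|\cL_0u_t(z)|\le C_G\Big(1+\sum_{k\in I}|z_k|\Big),\qquad t\ge0.
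\end{equation}
Write $m_r$ for the $r$-th absolute moment of a standard Gaussian.

\begin{lm}\label{OU}
Assume $|G|\le1$. For all $t,K>0$, $r>1$, $z\in E$, $\sigma\in\{-1,1\}$ and
every real sequence $v$,
\[
\Big|\sum_k\lambda_k^{-\gamma}v_k\,\partial_ku_t(z)\Big|
\le K\big(1-\sigma u_t(z)\big)+2m_rK^{1-r}t^{-r/2}|v|_{-\gamma}^r.
\]
\end{lm}

\begin{proof}
Differentiating \eqref{Mehler} and integrating by parts in $\eta_k$, we get
\[
\partial_ku_t(z)=\lambda_k^{1/2}(e^{\omega_kt}-1)^{-1/2}\,\EE[\eta_kG(X)],
\qquad k\in I.
\]
The sum to be estimated is therefore $\EE[YG(X)]$, where $Y$ is a centred
Gaussian variable with
\begin{equation}\label{var}
\EE Y^2=\sum_{k\in I}\frac{\lambda_k^{1-2\gamma}v_k^2}{e^{\omega_kt}-1}
\le t^{-1}|v|_{-\gamma}^2.
\end{equation}
Now $\EE Y=0$, $0\le1-\sigma G\le2$ and $|Y|\le K+K^{1-r}|Y|^r$. Hence
\[
\big|\EE[YG(X)]\big|=\big|\EE[Y(1-\sigma G(X))]\big|
\le K\big(1-\sigma u_t(z)\big)+2K^{1-r}\EE|Y|^r.\qedhere
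\]
\end{proof}

\section{Proof of main results}

\begin{proof}[\bfseries Proof of Proposition \ref{IbP}]
If $s(q)<1$, the same is true for slightly larger $q$. Proposition
\ref{Wick}(1) and \eqref{transfer} then give $z_k,b_k\in L^q(\mu)$, and so
$\cL F\in L^q(\mu)$. For $N\ge|k|$ we have
$\partial_kV_N=\operatorname{Re}(\zeta W_N(e_k))$, and Gaussian integration by
parts in $z_k$ yields
\[
\int_E\partial_kF\,e^{-V_N}d\mu_0
=\int_EF\,(\lambda_kz_k+\partial_kV_N)\,e^{-V_N}d\mu_0.
\]
As $\partial_kV_N\to b_k$ and $e^{-V_N}\to e^{-V}$ in $L^2(\mu_0)$, we obtain
$\int\partial_kF\,d\mu=\int F(\lambda_kz_k+b_k)\,d\mu$. Replace $F$ by
$G\,\partial_kF$, multiply by $\lambda_k^{-\gamma}/2$ and sum over $k$.
\end{proof}

The next proposition is the uniqueness step.

\begin{pr}\label{dense}
Let $1\le p<\infty$, and suppose that $|b|_{-\gamma}\in L^{rp}(\mu)$ for some
$r>2$. Then $(1-\cL)\FC$ is dense in $L^p(\mu)$.
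\end{pr}

\begin{proof}
Suppose not. By the Hahn--Banach theorem there is a nonzero
$h\in L^{p'}(\mu)$, where $1/p+1/p'=1$, such that
\begin{equation}\label{ann}
\int_Eh\,\cL F\,d\mu=\int_EhF\,d\mu,\qquad F\in\FC.
\end{equation}
Normalize $h$ so that $\int|h|\,d\mu=1$, and write $h=\sigma|h|$ with
$\sigma:E\to\{-1,1\}$ measurable. By H\"older's inequality, $hz_k\in L^1(\mu)$
for each $k$, and
\[
R:=m_r\int_E|h|\,|b|_{-\gamma}^r\,d\mu<\infty.
\]

Take any $G\in\FC$ with $|G|\le1$, define $u_t$ by \eqref{Mehler}, and put
\[
\psi(t)=1-\int_Ehu_t\,d\mu=\int_E|h|\,(1-\sigma u_t)\,d\mu\ \ge0.
\]
By \eqref{dom}, $\psi$ is continuously differentiable on $[0,\infty)$, with
$\psi'(t)=-\int h\,\cL_0u_t\,d\mu$. Use \eqref{ann} with $F=u_t$, and then
Lemma \ref{OU} at each point $z$ with $v=b(z)$ and the sign $\sigma(z)$. For
all $t,K>0$ this gives
\begin{align*}
\psi'(t)&=-1+\psi(t)
-\frac12\int_Eh\sum_k\lambda_k^{-\gamma}b_k\,\partial_ku_t\,d\mu\\
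&\le-1+(1+K)\psi(t)+RK^{1-r}t^{-r/2}.
\end{align*}
Choose $K=K(t)=\big((2R+1)t^{-r/2}\big)^{1/(r-1)}$. Then
\[
\psi'(t)\le-\tfrac12+\big(1+K(t)\big)\psi(t),\qquad t>0.
\]
Because $r>2$, the exponent $r/(2r-2)$ is less than one, and
$M(t)=\int_0^t(1+K(\tau))\,d\tau$ is finite. On $(0,1]$ we have
$(e^{-M}\psi)'\le-\frac12e^{-M(1)}$. Since $\psi(1)\ge0$, integration gives
$\psi(0)\ge\frac12e^{-M(1)}$, that is,
\begin{equation}\label{gap}
\int_EhG\,d\mu\le1-\tfrac12e^{-M(1)}.
\end{equation}

The right-hand side does not depend on $G$. Choose $F_n\in\FC$ with
$F_n\to\sigma$ $\mu$-a.e., and put $G_n=\sin(\pi F_n/2)$. Then $G_n\in\FC$,
$|G_n|\le1$ and $\int hG_n\,d\mu\to\int|h|\,d\mu=1$. This contradicts
\eqref{gap}.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{main}]
By \eqref{hyp} we can choose $r>2$ and $q>rp$ with $s(q)<\gamma\le1$.
Proposition \ref{Wick}(2) and \eqref{transfer} give
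$|b|_{-\gamma}\in L^{rp}(\mu)$. By Proposition \ref{dense}, $1-\cL$ has dense
range in $L^p(\mu)$.

The rest is standard. For $\varepsilon>0$ the function
$\chi_\varepsilon(y)=y(y^2+\varepsilon)^{(p-2)/2}$ is smooth and increasing.
Thus, for $F\in\FC$,
\[
\int_E\chi_\varepsilon(F)\,\cL F\,d\mu=-\cE\big(F,\chi_\varepsilon(F)\big)\le0.
\]
Letting $\varepsilon\to0$ gives
$\int|F|^{p-1}\operatorname{sgn}(F)\,\cL F\,d\mu\le0$. By H\"older's
inequality, $\|(\tau-\cL)F\|_{L^p(\mu)}\ge\tau\|F\|_{L^p(\mu)}$ for all
$\tau>0$; that is, $\cL$ is dissipative. The Lumer--Phillips theorem
\cite[Theorem II.3.15]{EN} states that a densely defined dissipative operator
$\cL$ for which $1-\cL$ has dense range is closable, and that its closure
$\overline{\cL}$ generates a $C_0$-semigroup of contractions. This proves
existence. Any generator $L$ extending $\cL$ is closed, so it extends
$\overline{\cL}$. For large $\tau$, both $\tau-L$ and $\tau-\overline{\cL}$ are
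bijections onto $L^p(\mu)$. Hence $L=\overline{\cL}$.

Finally, consider a Dirichlet form extending $(\cE,\FC)$ whose generator $L$
has $\FC$ in its domain. By Proposition \ref{IbP} and the density of $\FC$,
$L=\cL$ on $\FC$. The sub-Markovian semigroup $e^{tL}$ extends to a
$C_0$-semigroup of contractions on $L^1(\mu)$. As $\mu$ is finite, the
generator of this extension extends $L$, and hence $\cL$. The case $p=1$, which
is admissible since $s(2)<\gamma$, shows that the semigroup is uniquely
determined. So is the form (cf.\ \cite[Proposition 1]{LR}).
\end{proof}

\begin{re}
The criterion of \cite{LR} allows $r=2$, and more general drifts than the
linear one in $\cL_0$. Requiring $r>2$ loses nothing here, because the upper
bound on $p$ in \eqref{range} is strict.
\end{re}

\begin{re}
A change in \eqref{var} enlarges the range of parameters. Let
$|a|<\sqrt{4\pi}$ and $0\le\gamma\le\alpha<1$, and put
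$\theta=1+\frac{\alpha-\gamma}{1-\gamma}\in[1,2)$. Since
$e^y-1\ge\max(y,y^2)\ge y^\theta$ for $y\ge0$, the variance in \eqref{var} is at
most $t^{-\theta}|v|_{-\alpha}^2$. In the proof of Proposition \ref{dense} we
may then use $|b|_{-\alpha}$ in place of $|b|_{-\gamma}$, with $K(t)$ a
multiple of $t^{-\theta r/(2r-2)}$. This is integrable at $0$ when
$r>2(1-\gamma)/(1-\alpha)$. All other steps are unchanged, so the conclusions
of Theorem \ref{main} hold whenever
\[
s\Big(2p\,\frac{1-\gamma}{1-\alpha}\Big)<\alpha
\qquad\text{for some }\alpha\in[\gamma,1).
\]
For the Sine-Gordon model this covers all $|a|<\sqrt{4\pi}$ and all
$1\le p<\infty$, including the unregularized case $\gamma=0$.
\end{re}

\appendix
\section{An auxiliary result}

The following inequality and its proof are due to Maurey and Pisier; see
\cite[Chapter 2]{P}.

\begin{lm}\label{MP}
Let $\xi$ be a standard Gaussian vector in $\mathbb R^n$, and let
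$f\in C^1(\mathbb R^n;\mathbb C)$ be such that $f(\xi)$ is integrable. Then
\[
\|f(\xi)-\EE f(\xi)\|_q\le\pi\sqrt q\,\big\|\,|\nabla f(\xi)|\,\big\|_q,
\qquad q\ge2.
\]
\end{lm}

\begin{proof}
It suffices to prove this for real $f$ with $\pi/2$ in place of $\pi$. Let
$\xi'$ be an independent copy of $\xi$, and put
$\xi(t)=\xi\sin t+\xi'\cos t$. For each $t$, the vectors $\xi(t)$ and
$\dot\xi(t)$ are independent standard Gaussians. By the inequalities of Jensen
and Minkowski,
\begin{align*}
\|f(\xi)-\EE f(\xi)\|_q\le\|f(\xi)-f(\xi')\|_q
&\le\int_0^{\pi/2}\|\nabla f(\xi(t))\cdot\dot\xi(t)\|_q\,dt\\
&=\frac\pi2\,m_q^{1/q}\,\big\|\,|\nabla f(\xi)|\,\big\|_q.
\end{align*}
With $j=\lceil q/2\rceil$ we have
$m_q^{1/q}\le((2j-1)!!)^{1/2j}\le\sqrt j\le\sqrt q$.
\end{proof}

\end{document}
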